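\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\X}{\mathbf{X}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\om}{\boldsymbol{\omega}}
\newcommand{\scn}{\kappa_{\mathrm{SC}}^2(\mathbf{X})}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Distribution of the Scaled Condition Number of Wishart Matrices with Arbitrary Covariance}
\author{Claude}
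\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\X$ be an $n\times m$ matrix whose columns are independent centered complex Gaussian vectors with covariance $\Sig$, and let $\scn$ be the trace of $\X\X^*$ divided by its smallest non-zero eigenvalue. Dissanayake, Dharmawansa, and Chen found the density of $\scn$ when $m\ge n$ and $\Sig$ has one spike, and left the case of several spikes open. We solve this problem for every positive definite $\Sig$ and all $m,n$. The distribution function is rational and is read off from one Toeplitz determinant of order $|m-n|$. For $m=n$ it is a single product. The method also gives the law of the ratio of the trace to any other eigenvalue. It extends to real matrices of every shape and, for $m\ge n$, to complex matrices with any mean, although integrals remain in some of these cases. Finally, we obtain limit laws for spikes of unrestricted strength. When $n/m\to c\in(0,1)$ and there are $o(n^{1/3})$ spikes, the detector based on $\scn$ has its threshold at total spike strength of order $n^{1/3}$. Its fluctuations change from Tracy--Widom to Gaussian when the vector of spike strengths has norm of order $n^{5/6}$.
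\end{abstract}

\begin{IEEEkeywords}
Cumulative distribution function (c.d.f.), Demmel condition number, probability density function (p.d.f.), spectrum sensing, spiked covariance, Toeplitz determinant, Wishart matrix.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{T}{he} difficulty of a typical instance of a numerical problem can be assessed by drawing the input at random and finding the law of its condition number. For matrix inversion, Demmel \cite{demmel} did so with the scaled condition number (SCN) $\kappa_{\rm SC}(\X)=\|\X\|_F\|\X^\dagger\|_2$, where $\X^\dagger$ is the pseudo-inverse. If $\X$ is $n\times m$ of rank $p=\min(m,n)$, and $\lambda_1\le\dots\le\lambda_p$ are the non-zero eigenvalues of $\W=\X\X^*$, then
\begin{equation}
\scn=\frac{\tr\W}{\lambda_1}.
\end{equation}
For independent standard Gaussian entries this ratio is well understood. Davis \cite{davis} related its law to that of $\lambda_1$ by a Laplace transform, Edelman \cite{edelman} treated square matrices, and rectangular matrices are treated in \cite{zhong,akemann,dmc}.

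Correlated entries arise in blind spectrum sensing, where $\scn$ serves as a test statistic \cite{zeng}. Suppose that $n$ sensors each take $m$ samples of a mixture of $r$ Gaussian sources in white noise. Up to scale, the columns of $\X$ then have the spiked covariance \cite{johnstone}
\begin{equation}\label{spiked}
\Sig=\I_n+\sum_{i=1}^r\eta_i\mathbf{u}_i\mathbf{u}_i^*,\qquad \eta_i\ge0,
\end{equation}
with orthonormal $\mathbf{u}_i$. The power of the test is determined by the law of $\scn$ under (\ref{spiked}). Two-dimensional Wishart matrices were analyzed in \cite{matthaiou}, and identity covariance with a rank-one mean in \cite{dharmawansa}. Dissanayake, Dharmawansa, and Chen \cite[Theorem 2]{ddc} obtained the p.d.f. for $r=1$ and $m\ge n$, as $m-n$ nested sums of determinants with ${}_3F_2$ entries. They posed the case of an arbitrary number of spikes as an open problem. To our knowledge, theirs is the most general finite formula available for correlated matrices.

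More is known about $\lambda_1$ alone. Its law for general $\Sig$ is given in \cite{forrester,wirtz} and, for real square matrices, in \cite{haggblom}. However, the argument of Davis uses the independence of $\tr\W$ and $\W/\tr\W$, which fails unless $\Sig$ is a multiple of the identity.

In this paper we find the law of $\scn$ for every $\Sig$, including the undersampled case $m<n$ (Theorem \ref{main}). In place of independence, we use the fact that weighting the Gaussian density by $e^{-s\tr\W}$ replaces $\Sig^{-1}$ by $\Sig^{-1}+s\I_n$. The resulting Laplace transform need not be inverted, since the c.d.f. of the ratio is a finite combination of its derivatives. For $m=n$ the outcome is
\begin{equation}\label{square}
\Pr\{\scn\le z\}=\frac{z\,(z-n)^{n^2-1}}{\det^n\!\big((z-n)\I_n+\tr(\Sig^{-1})\,\Sig\big)},\qquad z>n.
\end{equation}
We also treat $\tr\W/\lambda_k$ for every $k$, non-zero means, and real matrices.

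The limit theorems of \cite{ddc} concern one spike, of size $O(1/n)$ when $m-n$ is fixed and of size $O(1)$ when $n/m\to c\in(0,1)$. We allow a growing number of spikes of any size. In the second regime, \cite{ddc} found that the test has no power for $\eta=O(1)$ and noted that it has power for $\eta$ of order $n$. We show that the transition occurs at order $n^{1/3}$ and compute the limiting power there.

Section II collects the facts we need about Wishart eigenvalues. Section III derives the exact distributions, and Section IV the limit laws. Section V concludes, and three proofs are placed in the appendices.

\section{Preliminaries}
Unless stated otherwise, the columns of $\X\in\mathbb{C}^{n\times m}$ are independent $\mathcal{CN}_n(\mathbf 0,\Sig)$ vectors, where $\Sig$ is positive definite with eigenvalues $\sigma_1,\dots,\sigma_n$. We assume $p\ge2$, since $\scn=1$ otherwise. Throughout,
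\[
\alpha=m-n,\qquad \B=\Sig^{-1},\qquad b_i=1/\sigma_i,\qquad \tau=\tr\B,\qquad t=\frac1{z-p}.
\]
The c.d.f. and p.d.f. of $\scn$ are $F(z)$ and $f(z)$, and both vanish for $z<p$. We write $\B+s$ for $\B+s\I_n$, and $Q(x;\B)=\Pr\{\lambda_1>x\}$. The symbols $e_l(\C)$ and $s_\nu(\C)$ denote the elementary symmetric and Schur polynomials of the eigenvalues of $\C$, and $f^\nu$ is the number of standard tableaux of shape $\nu$ \cite{macdonald}. We put $(a)_k=a(a+1)\cdots(a+k-1)$, and $1/k!=0$ for $k<0$. An empty determinant equals one.

\begin{theorem}[\cite{james,chiani}]\label{joint}
If the $b_i$ are distinct, the joint density of $\lambda_1,\dots,\lambda_p$ is proportional to
\[
\prod_{j=1}^p\lambda_j^{m-p}\prod_{j<k}(\lambda_k-\lambda_j)\,
\det\big[e^{-b_i\lambda_1}\ \cdots\ e^{-b_i\lambda_p}\ \ 1\ \ b_i\ \cdots\ b_i^{\,n-p-1}\big]_{i=1,\dots,n},
\]
where the polynomial columns are absent if $p=n$.
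\end{theorem}

Let $N(x)$ be the number of indices $j\le p$ with $\lambda_j\le x$. For integers $a$, put $h_a(b)=b^{-a}$ if $a\le0$, and
\[
h_a(b)=\frac1{(b+s)^a}\left(w+(1-w)e^{-x(b+s)}\sum_{l=0}^{a-1}\frac{x^l(b+s)^l}{l!}\right)\quad\text{if }a\ge1.
\]

\begin{corollary}\label{gen}
For $x>0$ and $s\ge0$,
\begin{equation}\label{G}
\E\big\{e^{-s\tr\W}w^{N(x)}\big\}=\frac{\det[h_{\alpha+j}(b_i)]_{i,j=1,\dots,n}}{\det[b_i^{-\alpha-j}]_{i,j=1,\dots,n}}.
\end{equation}
If an eigenvalue $b$ has multiplicity $k$, its $k$ rows in both determinants are replaced by their derivatives of orders $0,\dots,k-1$ in $b$.
\end{corollary}
\begin{IEEEproof}
For $a\ge1$ we have $\Gamma(a)h_a(b)=\int_0^\infty\lambda^{a-1}e^{-(b+s)\lambda}w^{\mathbf 1\{\lambda\le x\}}\dd\lambda$. Expand the determinant of Theorem \ref{joint} along its first $p$ columns and apply Andr\'eief's identity. This gives the numerator up to a constant, which is fixed by setting $w=1$ and $s=0$. Repeated eigenvalues follow by continuity in $\B$.
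\end{IEEEproof}

For the smallest eigenvalue, the order of the determinant can be changed from $n$ to $|\alpha|$. For integers $q$ with $|q|<|\alpha|$, define
\begin{equation}\label{gq}
g_q(x,s)=\begin{cases}
\displaystyle\sum_{l=0}^n e_l(\B+s)\frac{x^{l-q}}{(l-q)!},& m> n,\\[3mm]
\displaystyle\sum_{b}\operatorname*{Res}_{u=b}\frac{e^{xu}(u+s)^{n-1+q}}{\det(u\I_n-\B)},& m<n,
\end{cases}
\end{equation}
where $b$ runs over the distinct eigenvalues of $\B$. Let
\begin{equation}\label{D}
D(x,s)=\det[g_{i-j}(x,s)]_{i,j=1,\dots,|\alpha|}.
\end{equation}

\begin{lemma}\label{mineig}
For all $m,n,\Sig$, and for $x>0$ and $s\ge0$,
\begin{equation}\label{Q}
Q(x;\B+s)=e^{-x(\tau+ps)}D(x,s).
\end{equation}
If $m\ge n$, then
\begin{equation}\label{Pj}
D(x,s)=\sum_{j=0}^{n\alpha}x^jP_j(\B+s),\qquad P_j=\frac1{j!}\sum_{\nu\vdash j,\ \nu_1\le\alpha}f^\nu s_\nu .
\end{equation}
\end{lemma}
\begin{IEEEproof}
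See Appendix \ref{appmin}.
\end{IEEEproof}
For $m\ge n$ this is a form of the known law of $\lambda_1$ \cite{forrester,wirtz}, and (\ref{Pj}) is an instance of Gessel's identity \cite{gessel}.

\section{Probability Density Function of $\scn$}
We first show how to pass from a transform such as (\ref{G}) to the law of a ratio.

\begin{definition}
A function of $x,s>0$ is \emph{admissible} if it is a finite sum of terms $x^je^{-(\mu+\ell s)x}\phi(s)$. Here $j,\ell$ are non-negative integers, $\mu\ge0$, and $\phi$ is the Laplace transform of a continuous function $\psi$ on $(0,\infty)$ with $\int_0^\infty y^k|\psi(y)|\dd y<\infty$ for all $k\ge0$. For $z>0$, the linear map $\mathcal T_z$ sends such a term to zero if $z\le\ell$, and otherwise to
\begin{equation}\label{T}
\frac{(-1)^jz}{(z-\ell)^{j+1}}\,\phi^{(j)}\!\left(\frac{\mu}{z-\ell}\right).
\end{equation}
\end{definition}

Once terms with equal $(j,\ell,\mu)$ are collected, such an expansion is unique, even if $\mu$ may be any real number and $\phi$ any continuous function. Indeed, distinct pairs $(\ell,\mu)$ give distinct exponents $\mu+\ell s$ for all but finitely many $s$, and the functions $x^je^{-cx}$ are linearly independent.

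\begin{lemma}\label{transfer}
Let $T$ and $\xi$ be positive random variables, where $T$ has a density, and put $\mathcal M(x,s)=\E\{e^{-sT}\mathbf 1\{\xi>x\}\}$.
\begin{enumerate}
\item[(i)] Suppose that $\mathcal M(x,s)=\int_0^\infty e^{-sy}\Lambda(y,x)\dd y$ for all $x,s>0$, with $\Lambda$ right-continuous in $x$. Then $\Pr\{T<z\xi\}=\int_0^\infty\Lambda(y,y/z)\dd y$.
\item[(ii)] If $\mathcal M$ is admissible, then $\Pr\{T<z\xi\}=\mathcal T_z\mathcal M$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Take a regular conditional law of $\xi$ given $T$, and let $\Lambda_0(y,x)$ be the density of $T$ at $y$ multiplied by $\Pr\{\xi>x\mid T=y\}$. This function satisfies both the hypothesis and the conclusion of (i). By uniqueness of Laplace transforms, for all $y$ outside one null set we have $\Lambda(y,x)=\Lambda_0(y,x)$ at every rational $x>0$. Right-continuity extends this to every $x>0$, which proves (i).

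For (ii), the term $x^je^{-(\mu+\ell s)x}\phi(s)$ is the Laplace transform in $y$ of
\[
x^je^{-\mu x}\psi(y-\ell x)\mathbf 1\{y>\ell x\},
\]
which is right-continuous in $x$. If $z\le\ell$, it vanishes on the line $x=y/z$. If $z>\ell$, the substitution $v=y(z-\ell)/z$ turns its integral along that line into
\[
\frac{z}{(z-\ell)^{j+1}}\int_0^\infty v^je^{-\mu v/(z-\ell)}\psi(v)\dd v,
\]
which equals (\ref{T}).
\end{IEEEproof}

Now take $T=\tr\W$ and $\xi=\lambda_1$. For $a\ge1$, the function $h_a(b)$ and its derivatives in $b$ are combinations of the terms $(b+s)^{-c}$ and $x^je^{-(b+s)x}(b+s)^{-c}$ with $c\ge1$. A non-empty product of factors $(b_i+s)^{-c}$ is, up to a constant, the Laplace transform of a convolution of gamma densities. Hence the coefficient of each power of $w$ in (\ref{G}) is admissible. The constant coefficient is $\mathcal M$, so Lemma \ref{transfer} applies.

To put $\mathcal M$ in compact form, note that $\X$ has density $\pi^{-mn}\det^m(\B)\,e^{-\tr\B\W}$. Multiplying by $e^{-s\tr\W}$ and using Lemma \ref{mineig}, we get
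\begin{equation}\label{tilt}
\mathcal M(x,s)=\frac{Q(x;\B+s)}{\det^m(\I_n+s\Sig)}=e^{-psx}\,\frac{e^{-\tau x}D(x,s)}{\det^m(\I_n+s\Sig)}.
\end{equation}
By (\ref{gq}), the last fraction is a finite sum of terms $x^je^{-\mu x}$ with coefficients rational in $s$. By uniqueness, this is the admissible expansion of $\mathcal M$, and all its terms have $\ell=p$. Finally, the ratios $\tr\W/\lambda_k$ have no atoms, because the eigenvalues have a joint density and $p\ge2$. Applying $\mathcal T_z$ and then differentiating in $z$ proves our main result.

\begin{theorem}\label{main}
Let $m,n\ge2$ and let $\Sig$ be any positive definite matrix. With $D$ as in (\ref{D}), define rational functions $\phi_{\mu,j}$ by the finite expansion
\begin{equation}\label{expand}
\frac{e^{-\tau x}D(x,s)}{\det^m(\I_n+s\Sig)}=\sum_{\mu,j}x^je^{-\mu x}\phi_{\mu,j}(s).
\end{equation}
For $z>p$, the c.d.f. and p.d.f. of $\scn$ are the rational functions
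\begin{align}
F(z)&=\sum_{\mu,j}\frac{(-1)^jz}{(z-p)^{j+1}}\,\phi_{\mu,j}^{(j)}\!\left(\frac\mu{z-p}\right),\label{cdf}\\
f(z)&=\sum_{\mu,j}\frac{(-1)^{j+1}}{(z-p)^{j+2}}\left[(p+jz)\,\phi_{\mu,j}^{(j)}\!\left(\frac\mu{z-p}\right)+\frac{\mu z}{z-p}\,\phi_{\mu,j}^{(j+1)}\!\left(\frac\mu{z-p}\right)\right].\label{pdf}
\end{align}
If $m\ge n$, only $\mu=\tau$ occurs, and $F(z)=\det^m(\B)\,K(z;\B)$, where
\begin{equation}\label{K}
K(z;\C)=zt\sum_{j=0}^{n\alpha}(-t)^j\,\frac{\partial^j}{\partial s^j}\left[\frac{P_j(\C+s)}{\det^m(\C+s)}\right]_{s=t\tr\C}.
\end{equation}
\end{theorem}

\begin{remark}
For $m\ge n$, the polynomial $D$ has degree at most $n\alpha$ in each variable. It can therefore be interpolated from $(n\alpha+1)^2$ numerical determinants of order $\alpha$, and the derivatives follow by truncated power series arithmetic. Thus $F(z)$ and $f(z)$ require a number of arithmetic operations polynomial in $m$, for every $\Sig$. The nested sums of \cite[Theorem 2]{ddc} have at least $n^\alpha$ terms.
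\end{remark}

For the spiked model, the entries of $D$ are combinations of $r+1$ Laguerre polynomials $L_N^{(a)}(y)=\sum_{k=0}^N\binom{N+a}{N-k}(-y)^k/k!$, and the derivatives can be written out. This gives the extension asked for in \cite{ddc}.

\begin{corollary}
Let $m\ge n$ and let $\Sig$ be given by (\ref{spiked}) with any $r\le n$. Put $\theta_i=\eta_i/(1+\eta_i)$. Then
\begin{equation}\label{lag}
g_q(x,s)=\sum_{k=0}^r(-1)^ke_k(\theta_1,\dots,\theta_r)\frac{(n-k)!}{(n-q)!}\,x^{k-q}L_{n-k}^{(k-q)}\big(-(1+s)x\big).
\end{equation}
Write $D(x,s)=\sum_{0\le l\le j\le n\alpha}a_{j,l}\,x^j(1+s)^l$. Then, for $z>n$,
\begin{equation}\label{multi}
F(z)=z\sum_{j,l}j!\,a_{j,l}\,(z-n)^{mn-l-1}\sum_{k_0+\dots+k_r=j}\ \prod_{i=0}^r\frac{(m_i)_{k_i}(1+\eta_i)^{k_i}}{k_i!\,\big(z-n+\tau(1+\eta_i)\big)^{m_i+k_i}},
\end{equation}
where $\tau=n-\sum_i\theta_i$, $\eta_0=0$, $m_0=m(n-r)-l$, and $m_1=\dots=m_r=m$.
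\end{corollary}
\begin{IEEEproof}
The eigenvalues of $\B+s$ are the numbers $1+s-\theta_i$, together with $n-r$ copies of $1+s$. Hence $e_l(\B+s)=\sum_k(-1)^ke_k(\theta_1,\dots,\theta_r)\binom{n-k}{l-k}(1+s)^{l-k}$, and substitution in (\ref{gq}) gives (\ref{lag}). Moreover $\phi_{\tau,j}(s)=\sum_la_{j,l}\prod_{i=0}^r(1+s(1+\eta_i))^{-m_i}$. Now (\ref{multi}) follows from (\ref{cdf}) and the Leibniz rule.
\end{IEEEproof}

For $m\le n$ the result takes a simpler form.

\begin{corollary}
If $m=n$, then (\ref{square}) holds for every $\Sig$. If $m<n$ and the $\sigma_i$ are distinct, then for $z>m$,
\[
F(z)=z(z-m)^{m^2-1}\sum_{I}\ \prod_{i\in I,\,j\notin I}\frac{\sigma_i}{\sigma_i-\sigma_j}\ \prod_{i\in I}\frac1{(z-m+\tau_I\sigma_i)^m},
\]
where $I$ runs over the $m$-element subsets of $\{1,\dots,n\}$ and $\tau_I=\sum_{i\in I}b_i$.
\end{corollary}
\begin{IEEEproof}
For $m=n$ we have $D=1$. For $m<n$, apply (\ref{subsets}) of Appendix \ref{appmin} to $\B+s$. It shows that (\ref{expand}) equals $\sum_Ie^{-\tau_Ix}\prod_{i\in I}(1+s\sigma_i)^{-m}\prod_{i\in I,j\notin I}b_j/(b_j-b_i)$. In both cases the claim follows from (\ref{cdf}).
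\end{IEEEproof}

For one spike, (\ref{square}) reads
\[
F(z)=\frac{z(z-n)^{n^2-1}}{(z-\theta_1)^{n^2-n}\,(z+(n-1)\eta_1)^n},
\]
whose derivative is the p.d.f. found in \cite{ddc} for $m=n$.

Formula (\ref{square}) also gives the receiver operating characteristic of the test that rejects $\Sig\propto\I_n$ when $\scn>z$. For $m=n$ its false alarm probability satisfies $1-P_F=(1-n/z)^{n^2-1}$. Eliminating $z$, we obtain the detection probability against any $\Sig$:
\begin{equation}
P_D=1-\frac{1-P_F}{\prod_{i=1}^n\big(\zeta+(1-\zeta)\tau\sigma_i/n\big)^n},\qquad \zeta=(1-P_F)^{1/(n^2-1)}.
\end{equation}

\subsection{Other Eigenvalues and Non-zero Means}
For $\Sig=\I_n$, the ratio $\tr\W/\lambda_2$ was studied in \cite{dmc}. The ratio $\lambda_p/\tr\W$ gives the generalized likelihood ratio test for one source \cite{bianchi}. The next result covers both, for any covariance.

\begin{theorem}
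For $1\le k\le p$, let $\mathcal M_k(x,s)$ be the sum of the coefficients of $w^0,\dots,w^{k-1}$ in (\ref{G}). Then $\Pr\{\tr\W/\lambda_k\le z\}=\mathcal T_z\mathcal M_k$ for all $z>0$. This c.d.f. is piecewise rational, with breakpoints among $1,\dots,p$.
\end{theorem}
\begin{IEEEproof}
We have $\lambda_k>x$ if and only if $N(x)<k$. As shown before (\ref{tilt}), $\mathcal M_k$ is admissible, with rational $\phi$. Only $p$ columns of (\ref{G}) contain exponentials, so $\ell\le p$. Apply Lemma \ref{transfer}(ii).
\end{IEEEproof}

The function $K(z;\C)$ in (\ref{K}) is rational in the entries of $\C$, so it can be evaluated at non-Hermitian matrices. This lets us add an arbitrary mean, as needed in smoothed analysis. The case $d=1$, $\Sig=\I_n$ of the next theorem is the setting of \cite{dharmawansa}.

\begin{theorem}\label{mean}
Let $m\ge n$, and let $\X-\M$ have independent $\mathcal{CN}_n(\mathbf 0,\Sig)$ columns, where $\M$ has rank $d\ge1$. Write $\B\M\M^*\B=\V\V^*$ with $\V\in\mathbb C^{n\times d}$, and take $R>\|\V^*\Sig\V\|_2$. Then, for $z>n$,
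\[
F(z)=e^{-\tr\M^*\B\M}\,{\det}^m(\B)\prod_{i=1}^d\frac{(m-i)!}{(d-i)!}\int_{\mathcal U_d}\frac{e^{R\tr\U}\,K\big(z;\B-R^{-1}\V\U^*\V^*\big)}{\det^{m-d}(R\U)}\dd\U,
\]
where $\mathrm d\U$ is the Haar probability measure on the unitary group $\mathcal U_d$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{appmean}.
\end{IEEEproof}
For $d=1$ this is a contour integral of an exponential times a rational function, and hence a finite sum of residues.

\subsection{Real Matrices}
Let $\X$ now have independent real centered Gaussian columns with covariance proportional to $\Sig$. For $m\ge n$, put $\gamma=\lfloor\alpha/2\rfloor$ and
\[
Z_j=\frac1{j!}\sum_{\nu\vdash j,\ \nu_1\le\gamma}\mathcal C_\nu,
\]
where $\mathcal C_\nu$ is the real zonal polynomial \cite{muirhead}.

\begin{theorem}\label{real}
For real $\X$, every $\Sig$, and $z>p$, the following hold.

(a) If $m\ge n$ and $\alpha$ is odd, then
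\[
F(z)=zt\sum_{j=0}^{n\gamma}(-t)^j\frac{\partial^j}{\partial s^j}\left[\frac{Z_j(\B+s)}{\det^{m/2}(\I_n+s\Sig)}\right]_{s=t\tau}.
\]

(b) If $m\ge n$ and $\alpha$ is even, then
\[
F(z)=\frac{zt\,\det^{m/2}(\B)}{\sqrt\pi\,\Gamma(\gamma+\frac12)}\int_0^\infty\rho^{\frac n2-1}\sum_{j=0}^{n\gamma}(-t)^j\,\frac{\partial^j\Psi_j}{\partial s^j}\big(t(\tau+\rho),\rho\big)\dd\rho,
\]
where, with $\C=\B+s$,
\[
\Psi_j(s,\rho)=\int_0^\infty\frac{\E\{R_j(\mathbf y)\}\dd u}{\sqrt u\,\det^{m/2}(\C)\det^{1/2}((1+u)\C+\rho)}.
\]
Here $\mathbf y\sim\mathcal N_n\big(\mathbf 0,\frac12\C((1+u)\C+\rho)^{-1}\big)$ and $R_j(\mathbf y)=\|\mathbf y\|^{2\gamma+2}Z_j(\C+\rho\,\mathbf y\mathbf y^T/\|\mathbf y\|^2)$. The function $R_j$ is a polynomial in $\mathbf y$, so its expectation is a finite sum of Gaussian moments.

(c) If $m<n$, then $F(z)=zt\int_0^\infty\psi(y,ty)\dd y$, where $\psi(\cdot,x)$ is the continuous function with Laplace transform
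\begin{equation}\label{pf}
\frac{\Gamma(\frac{m+1}2)}{2^m\pi^{(m+1)/2}}\operatorname{Pf}\left[\iint_{\mathbb R^2}\operatorname{sgn}(h'-h)\,w_j(h)\,w_k(h')\dd h\dd h'\right]_{j,k=1,\dots,m}.
\end{equation}
Here $w_j(h)=h^{j-1}e^{-\ii xh}(s+\ii h)^{-(m+1)/2}\prod_{l=1}^n(1-\ii\sigma_lh)^{-1/2}$, with principal branches. For odd $m$ the matrix is bordered skew-symmetrically by a last column with entries $\int_{\mathbb R}w_j(h)\dd h$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{appreal}.
\end{IEEEproof}

For $m=n+1$, part (a) reduces to $F(z)=zt\det^{-(n+1)/2}(\I_n+t\tau\Sig)$. For real square matrices, part (b) reads
\[
F(z)=\frac{zt}{2\pi}\int_0^\infty\!\!\int_0^\infty\frac{\rho^{\frac n2-1}}{\sqrt u}\prod_{i=1}^n\frac{(b_i/c_i)^{n/2}}{\sqrt{(1+u)c_i+\rho}}\ \sum_{k=1}^n\frac{c_k}{(1+u)c_k+\rho}\dd u\dd\rho,
\]
with $c_i=b_i+t(\tau+\rho)$. For $n=2$ and $\Sig=\I_2$ this equals $1-2\sqrt{z-1}/z$, in agreement with \cite{edelman}.

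\section{Asymptotic Characterization of $\scn$}
We return to centered complex matrices with $m\ge n$ and covariance (\ref{spiked}). Both $r$ and $\bet=(\eta_1,\dots,\eta_r)$ may depend on $n$, and no upper bound is placed on the $\eta_i$. We may take $\Sig$ diagonal with the spikes first. Then $\X=\Sig^{1/2}\G$, where $\G$ has independent standard complex Gaussian entries and rows $\mathbf g_i$.

\subsection{Limiting Distribution for Fixed $m-n$}
The Bessel limit of $\lambda_1$ is known for well-conditioned covariances \cite{wirtz,hhn}. Lemma \ref{mineig} gives it directly for spikes of any size.

\begin{theorem}
If $\alpha\ge0$ is fixed and $n-r\to\infty$, then for every $v>0$,
\[
\Pr\left\{\frac{\scn}{m\,\tr(\Sig)\tr(\Sig^{-1})}\le v\right\}\longrightarrow e^{-1/v}\det\left[I_{j-i}\!\left(2/\sqrt v\right)\right]_{i,j=1,\dots,\alpha},
\]
where $I_k$ is the modified Bessel function of the first kind.
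\end{theorem}
\begin{IEEEproof}
We have $b_i\le1$ and $\tau\ge n-r\to\infty$. The number $l!\,e_l(\B/\tau)$ is the probability that $l$ independent draws from the weights $b_i/\tau$ are distinct, so it lies between $1-\binom l2/\tau$ and $1$. By Lemma \ref{mineig} and dominated convergence,
\[
\Pr\{\tau\lambda_1>x\}=Q(x;\B/\tau)\to e^{-x}\det\Big[\sum_{l\ge0}\frac{x^{l+j-i}}{l!\,(l+j-i)!}\Big]=e^{-x}\det[I_{j-i}(2\sqrt x)].
\]
The variable $\tr\W/(m\tr\Sig)$ has mean one and variance at most $1/m$. Since the limit above is continuous in $x$, the claim follows.
\end{IEEEproof}
For fixed $r$ the scale is $n^2(n+\|\bet\|_1)$. Hence the limit of $\scn/n^3$, proved in \cite{ddc} for one spike of order $1/n$, holds precisely when $\|\bet\|_1=o(n)$.

\subsection{Limiting Distribution for $n/m\to c\in(0,1)$}
Put
\[
a_{n,m}=(\sqrt m-\sqrt n)^2,\qquad \delta=a_{n,m}^{-1/3}(mn)^{-1/6},\qquad \varepsilon=\frac{\|\bet\|_2}{\sqrt m\,\tr\Sig}.
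\]
Thus $\delta\asymp n^{-2/3}$ and $\varepsilon\le m^{-1/2}$. We use the fact that, as $n/m\to c\in(0,1)$, the variable $\delta^{-1}\log(a_{n,m}/\lambda_{\min}(\G\G^*))$ converges in law to the Tracy--Widom distribution $F_2$ \cite{feldheim}.

\begin{theorem}\label{soft}
Suppose that $n/m\to c\in(0,1)$, $r=o(n^{1/3})$, and $\varepsilon/(\delta+\varepsilon)\to\omega\in[0,1]$. Then
\[
\frac1{\delta+\varepsilon}\log\frac{a_{n,m}\,\scn}{m\tr\Sig}\longrightarrow(1-\omega)\chi+\omega Y
\]
in law, where $\chi\sim F_2$ and $Y\sim\mathcal N(0,1)$ are independent. Moreover, $\omega=0$ if and only if $\|\bet\|_2/n^{5/6}\to0$, and $\omega=1$ if and only if $\|\bet\|_2/n^{5/6}\to\infty$.
\end{theorem}
\begin{IEEEproof}
Let $\G_1$ consist of the first $r$ rows of $\G$, and $\G_2$ of the others. Let $\boldsymbol\Pi$ be the orthogonal projector onto the kernel of $\G_1$. The lower right block of $\W^{-1}$ is $(\G_2\boldsymbol\Pi\G_2^*)^{-1}$, and $\Sig\succeq\I_n$. Therefore
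\[
\lambda^-:=\lambda_{\min}(\G\G^*)\le\lambda_1\le\lambda^+:=\lambda_{\min}(\G_2\boldsymbol\Pi\G_2^*).
\]
Given $\G_1$, the matrix $\G_2\boldsymbol\Pi\G_2^*$ is Wishart with identity covariance and dimensions $(n-r,m-r)$. In particular it is independent of $\G_1$.

Since $\log(a_{n-r,m-r}/a_{n,m})=O(r/n)=o(\delta)$, both variables $\chi^\pm=\delta^{-1}\log(a_{n,m}/\lambda^\pm)$ converge in law to $F_2$. The non-negative variable $\arctan\chi^--\arctan\chi^+$ thus has mean tending to zero. By tightness, $\chi^--\chi^+\to0$ in probability.

Next, $\tr\W=\tr\G\G^*+\sum_{i\le r}\eta_i\|\mathbf g_i\|^2$, and the first term has variance $mn$. Hence
\[
\frac{\tr\W}{m\tr\Sig}=1+\varepsilon Y_n+O_P(1/n),\qquad Y_n=\frac{\sum_{i\le r}\eta_i(\|\mathbf g_i\|^2-m)}{\sqrt m\,\|\bet\|_2}.
\]
If $\bet=\mathbf 0$, take $Y_n$ to be an independent standard normal variable. The Lyapunov ratio of order four for $Y_n$ is $O(1/m)$, so $Y_n$ is asymptotically standard normal. It is also independent of $\chi^+$. Combining these facts gives
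\begin{equation}\label{decomp}
\log\frac{a_{n,m}\,\scn}{m\tr\Sig}=\delta\chi^++\varepsilon Y_n+o_P(\delta+\varepsilon),
\end{equation}
which proves the convergence. Finally,
\[
\frac\delta\varepsilon\asymp\frac{n^{5/6}}{\|\bet\|_2}+n^{-1/6}\frac{\|\bet\|_1}{\|\bet\|_2},
\]
and the last term is at most $n^{-1/6}\sqrt r\to0$.
\end{IEEEproof}

\begin{corollary}
Let $n/m\to c\in(0,1)$, $r=o(n^{1/3})$, and $\|\bet\|_1/(n\delta)\to\vartheta\in[0,\infty]$. At a fixed false alarm probability $P_F\in(0,1)$, the test based on $\scn$ satisfies
\[
P_D\longrightarrow1-F_2\big(F_2^{-1}(1-P_F)-\vartheta\big).
\]
\end{corollary}
\begin{IEEEproof}
Put $A=\log(1+\|\bet\|_1/n)$. Then $\varepsilon\le A/\sqrt m$ and $A/\delta\to\vartheta$. The expansion (\ref{decomp}) does not use the existence of $\omega$, and it gives
\[
\frac1\delta\log\frac{a_{n,m}\,\scn}{mn}=\chi^++\frac A\delta(1+o_P(1))+o_P(1).
\]
Taking $\bet=\mathbf 0$ shows that the threshold for this statistic tends to $F_2^{-1}(1-P_F)$.
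\end{IEEEproof}
Since $n\delta\asymp n^{1/3}$, we have $P_D\to P_F$ when $\|\bet\|_1\ll n^{1/3}$, and $P_D\to1$ when $\|\bet\|_1\gg n^{1/3}$.

\section{Conclusions}
For a centered complex Gaussian matrix with independent, identically distributed columns, the c.d.f. of $\scn$ is a rational function generated by a determinant of order $|m-n|$. This holds for every positive definite covariance and every shape, and it settles the multi-spike problem of \cite{ddc}. Finite formulas also hold for the other ratios $\tr\W/\lambda_k$, for rank-one means when $m\ge n$, and for real matrices with $m-n$ positive and odd. For the remaining real matrices and for means of higher rank, we have obtained integral representations only. Matrices correlated on both sides are not covered, because that family is not preserved by the weight $e^{-s\tr\W}$.

\appendices
\section{Proof of Lemma \ref{mineig}}\label{appmin}
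The sum of residues in (\ref{gq}) is a contour integral around the spectrum of $\B$. Hence both sides of (\ref{Q}) are continuous in $\B$, and we may assume that the $b_i$ are distinct. It is enough to treat $s=0$. The general case follows on replacing $\B$ by $\B+s$ and, if $m<n$, shifting $u$ by $s$; the shift contributes the factor $e^{(n-m)sx}$. We start from (\ref{G}) with $w=s=0$, and multiply row $i$ of both determinants by $b_i^m$. The denominator becomes $\det[b_i^{n-j}]$.

Let $m\ge n$. The $(i,j)$ entry of the numerator is
\[
e^{-xb_i}\sum_{l=0}^{m-1}b_i^l\,\frac{x^{l-n+j}}{(l-n+j)!}.
\]
Apply the Cauchy--Binet formula, writing the selected exponents as $l_i=\nu_i+n-i$. This gives
\[
Q(x;\B)=e^{-\tau x}\sum_{\nu_1\le\alpha}s_\nu(\B)\det\left[\frac{x^{\nu_i-i+j}}{(\nu_i-i+j)!}\right].
\]
The last determinant equals $x^{|\nu|}f^\nu/|\nu|!$, so the sum is $\sum_jx^jP_j(\B)$. Its value is unchanged when $\nu$ is replaced by its conjugate $\nu'$, which has at most $\alpha$ parts. By the dual Jacobi--Trudi identity, $s_\nu=\det[e_{\nu'_k-k+i}]_{k,i\le\alpha}$, and this vanishes if $\nu$ has more than $n$ parts. The numbers $\nu'_k-k$, $k\le\alpha$, run over all strictly decreasing sequences of integers not less than $-\alpha$. A second use of Cauchy--Binet therefore turns the sum into
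\[
\det\Big[\sum_{l\ge-\alpha}e_{l+i}(\B)\frac{x^{l+j}}{(l+j)!}\Big]_{i,j\le\alpha}=D(x,0).
\]

Let $m<n$. Unitriangular operations on the last $m$ columns bring row $i$ of the numerator to the form $(b_i^{n-1},\dots,b_i^m,\ e^{-xb_i}b_i^{m-1},\dots,e^{-xb_i})$. Laplace expansion along those columns gives
\begin{equation}\label{subsets}
Q(x;\B)=\sum_{|I|=m}e^{-\tau_Ix}\prod_{i\in I,\,j\notin I}\frac{b_j}{b_j-b_i}.
\end{equation}
On the other hand,
\[
g_{i-j}(x,0)=\sum_{l=1}^n\frac{e^{xb_l}b_l^m}{\prod_{k\ne l}(b_l-b_k)}\;b_l^{\,i-1}\,b_l^{\,|\alpha|-j}.
\]
Expand $D(x,0)$ by Cauchy--Binet over sets $J$ of size $|\alpha|$. The two Vandermonde determinants have product $\prod_{l,k\in J,\,k\ne l}(b_l-b_k)$, so
\[
D(x,0)=\sum_Je^{\tau_Jx}\prod_{j\in J,\,i\notin J}\frac{b_j}{b_j-b_i}.
\]
Taking $I$ to be the complement of $J$ and comparing with (\ref{subsets}) completes the proof.

\section{Proof of Theorem \ref{mean}}\label{appmean}
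Let $\mathcal A=\{\X:\scn\le z\}$. For positive definite $\C$, Theorem \ref{main} says that
\begin{equation}\label{Kint}
\pi^{-mn}\int_{\mathcal A}e^{-\tr\C\W}\dd\X=K(z;\C).
\end{equation}
Both sides are holomorphic on the tube $\{\C:\C+\C^*\succ0\}$, where $\C+t\tr\C$ is invertible. Hence (\ref{Kint}) holds throughout the tube.

The set $\mathcal A$ is invariant under $\X\mapsto\X\U$ for $\U\in\mathcal U_m$. We may therefore average the factor $\exp(2\operatorname{Re}\tr\M^*\B\X)$ in the density of $\X$ over this group. By \cite{james}, the average is
\[
{}_0\widetilde F_1(m;\mathbf A)=\sum_\nu\frac{f^\nu s_\nu(\mathbf A)}{|\nu|!\,[m]_\nu},\qquad[m]_\nu=\prod_i(m-i+1)_{\nu_i},
\]
with $\mathbf A=\M^*\B\W\B\M$. We may take $\mathbf A=\V^*\W\V$ instead, since it has the same non-zero eigenvalues. Thus
\begin{equation}\label{nc}
F(z)=e^{-\tr\M^*\B\M}\,{\det}^m(\B)\,\pi^{-mn}\int_{\mathcal A}e^{-\tr\B\W}\,{}_0\widetilde F_1(m;\V^*\W\V)\dd\X.
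\end{equation}
For $d\times d$ matrices $\mathbf A$ we have the known group integral (cf. \cite{schlittgen})
\begin{equation}\label{group}
{}_0\widetilde F_1(m;\mathbf A)=\prod_{i=1}^d\frac{(m-i)!}{(d-i)!}\int_{\mathcal U_d}\frac{e^{R\tr\U+R^{-1}\tr\mathbf A\U^*}}{\det^{m-d}(R\U)}\dd\U .
\end{equation}
To verify it, expand both exponentials by $e^{\tr\mathbf Y}=\sum_\nu f^\nu s_\nu(\mathbf Y)/|\nu|!$. Schur orthogonality pairs $s_\nu(\mathbf A\U^*)$ only with $s_{\tilde\nu}(\U)$, where $\tilde\nu_i=\nu_i+m-d$ for $i\le d$. The pairing gives $s_\nu(\mathbf A)/s_\nu(\I_d)$, and the powers of $R$ cancel. It remains to use $f^{\tilde\nu}/|\tilde\nu|!=s_\nu(\I_d)/[d]_{\tilde\nu}$ and $[d]_{\tilde\nu}=[m]_\nu\prod_{i\le d}(m-i)!/(d-i)!$.

Now insert (\ref{group}) in (\ref{nc}). The Hermitian part of $\B-R^{-1}\V\U^*\V^*$ is at least $(1-\|\V^*\Sig\V\|_2/R)\B$. Fubini's theorem therefore applies, and (\ref{Kint}) gives the result.

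\section{Proof of Theorem \ref{real}}\label{appreal}
By scale invariance we take the column covariance to be $\Sig/2$, so that the density of $\X$ is proportional to $e^{-\tr\B\W}$. We write $\Gamma_n$ for the real multivariate gamma function.

\emph{Part (a).} For $\alpha=2\gamma+1$, Khatri's formula \cite[Sec. 9.7]{muirhead} states that
\[
Q(x;\B)=e^{-\tau x}\sum_{j=0}^{n\gamma}x^jZ_j(\B).
\]
As in (\ref{tilt}), it follows that
\[
\mathcal M(x,s)=\sum_jx^je^{-(\tau+ns)x}\,\frac{Z_j(\B+s)}{\det^{m/2}(\I_n+s\Sig)}.
\]
The polynomial $Z_j$ has degree at most $\gamma$ in each eigenvalue. Each fraction is thus a combination of products $\prod_i(b_i+s)^{-a_i}$ with $a_i\ge(n+1)/2$. Hence $\mathcal M$ is admissible, and Lemma \ref{transfer}(ii) gives (a).

\emph{Part (b).} We use the identity $\det^{-1/2}(\W)=\pi^{-n/2}\int_{\mathbb R^n}e^{-\mathbf v^T\W\mathbf v}\dd\mathbf v$, which was applied to $\lambda_1$ in \cite{wirtz,haggblom}. Insert it in the Wishart density
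\[
\frac{\det^{m/2}(\B)}{\Gamma_n(m/2)}\,{\det}^{\gamma-\frac12}(\W)\,e^{-\tr\B\W}.
\]
This exhibits the density as a positive mixture of Wishart densities with $m+1$ degrees of freedom and parameter $\B+\mathbf v\mathbf v^T$. Part (a) applies to each of them. Since $\Gamma_n(\frac{m+1}2)/\Gamma_n(\frac m2)=\Gamma(\frac{m+1}2)/\Gamma(\gamma+\frac12)$, we get
\begin{equation}\label{mix}
F(z)=\frac{zt\,\Gamma(\frac{m+1}2)\det^{m/2}(\B)}{\pi^{n/2}\,\Gamma(\gamma+\frac12)}\int_{\mathbb R^n}\sum_j(-t)^j\frac{\partial^j}{\partial s^j}\left[\frac{Z_j(\C+\mathbf v\mathbf v^T)}{\det^{\frac{m+1}2}(\C+\mathbf v\mathbf v^T)}\right]_{s=t(\tau+\|\mathbf v\|^2)}\dd\mathbf v.
\end{equation}
Put $\mathbf v=\sqrt\rho\,\om$ with $\|\om\|=1$, so that $\mathrm d\mathbf v=\frac12\rho^{n/2-1}\dd\rho\dd\om$. The evaluation point $s$ does not depend on $\om$, and the derivatives commute with the integral over the sphere. Also, $\det(\C+\rho\om\om^T)=\det(\C)\,\om^T\mathbf N\om$, where $\mathbf N=\I_n+\rho\C^{-1}$.

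Now evaluate $\int_{\mathbb R^n}R_j(\mathbf y)\|\mathbf y\|^{-1}e^{-\mathbf y^T\mathbf N\mathbf y}\dd\mathbf y$ in two ways: in polar coordinates, and by means of $\|\mathbf y\|^{-1}=\int_0^\infty(\pi u)^{-1/2}e^{-u\|\mathbf y\|^2}\dd u$. Since $R_j$ is homogeneous of degree $2\gamma+2$ and $m=n+2\gamma$, the result is
\[
\frac{\Gamma(\frac{m+1}2)}2\int\frac{Z_j(\C+\rho\om\om^T)}{(\om^T\mathbf N\om)^{\frac{m+1}2}}\dd\om=\pi^{\frac{n-1}2}\int_0^\infty\frac{\E\{R_j(\mathbf y)\}\dd u}{\sqrt u\,\det^{1/2}(\mathbf N+u)},
\]
where $\mathbf y\sim\mathcal N_n(\mathbf 0,\frac12(\mathbf N+u)^{-1})$. Substituting this in (\ref{mix}) gives the stated formula.

A symmetric polynomial of degree at most $\gamma$ in each variable has total degree at most $\gamma$ in $e_1,\dots,e_n$. Each $e_l(\C+\rho\om\om^T)$ is affine in $\om\om^T$, by the matrix determinant lemma. Hence $R_j$ is a polynomial.

\emph{Part (c).} Let $\mathbf S=\X^T\X$. By the polar decomposition $\X=\mathbf O\mathbf S^{1/2}$, its density $g$ is proportional to $\det^{(n-m-1)/2}(\mathbf S)\int e^{-\tr\mathbf O^T\B\mathbf O\mathbf S}\dd\mathbf O$. It is therefore continuous on the open cone of positive definite matrices. Define
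\[
\psi(y,x)=y^{\frac{m(m+1)}2-1}\int_{\mathbf Y\succ0,\ \tr\mathbf Y=1}g(x\I_m+y\mathbf Y)\dd\mathbf Y,
\]
where the integration variables are the entries on and above the diagonal, except $Y_{mm}$. This function is continuous for $x,y>0$. Its Laplace transform in $y$ is $\E\{k(\mathbf S)\}$, where $k(\mathbf S)=e^{-s\tr(\mathbf S-x\I_m)}\mathbf 1\{\mathbf S\succ x\I_m\}$. Lemma \ref{transfer}(i), with $\Lambda(y,x)=\psi(y-mx,x)\mathbf 1\{y>mx\}$, gives $F(z)=zt\int_0^\infty\psi(y,ty)\dd y$.

It remains to identify $\E\{k(\mathbf S)\}$ with (\ref{pf}). For symmetric $\mathbf H$ with eigenvalues $h_1<\dots<h_m$,
\begin{align*}
\E\{e^{\ii\tr\mathbf H\mathbf S}\}&=\prod_{j=1}^m\prod_{l=1}^n(1-\ii\sigma_lh_j)^{-1/2},\\
\int k(\mathbf S)e^{-\ii\tr\mathbf H\mathbf S}\dd\mathbf S&=\Gamma_m\!\left(\tfrac{m+1}2\right)\prod_{j=1}^me^{-\ii xh_j}(s+\ii h_j)^{-\frac{m+1}2}.
\end{align*}
On orthogonally invariant functions, $\mathrm d\mathbf H$ acts as $\pi^{m^2/2}\Gamma_m(m/2)^{-1}\prod_{j<l}(h_l-h_j)\dd h_1\cdots\mathrm dh_m$. The Vandermonde product is at most $\prod_j(1+|h_j|)^{m-1}$. Since $n>m$, the characteristic function is square integrable, and hence so is $g$. The function $k$ is square integrable as well. Parseval's formula, whose constant here is $2^{m(m-1)/2}(2\pi)^{-m(m+1)/2}$, yields
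\[
\E\{k(\mathbf S)\}=\frac{\Gamma(\frac{m+1}2)}{2^m\pi^{(m+1)/2}}\int_{h_1<\dots<h_m}\det[w_j(h_l)]_{j,l=1,\dots,m}\dd h_1\cdots\mathrm dh_m.
\]
Each $w_j$ is $O(|h|^{-2})$ at infinity, and hence integrable. By de Bruijn's formula \cite{debruijn}, the last integral is the Pfaffian in (\ref{pf}).

\end{document}
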